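\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[McKean-Vlasov equations with H\"older drift: an elementary proof]
{An elementary proof of strong well-posedness for McKean-Vlasov equations with H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chaudru de Raynal's theorem on strong existence and uniqueness for non-degenerate McKean-Vlasov equations whose drift is bounded, measurable in space and H\"older continuous in the law.

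The proof rests on It\^o's formula for one explicit Gaussian kernel. It needs no derivative in the measure, no transition density, no parametrix series and no parabolic regularity theory. Veretennikov's theorem, which is a special case, is not assumed. We obtain it from the same kernel, through a variant of Zvonkin's transformation for which a log-Lipschitz gradient is enough.
\end{abstract}

\maketitle

\section{Introduction}
Write $[Z]$ for the law of a random variable $Z$ and $\la\varphi,\nu\ra$ for $\int\varphi\dd\nu$. Let $B$ be a $d$-dimensional Brownian motion on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, and let $\xi$ be a square integrable, $\mathcal F_0$-measurable random vector. Given $T>0$, Borel functions $b$ and $\sigma$ on $[0,T]\times\R^d\times\R$ with values in $\R^d$ and $\R^{d\times d}$, and functions $\varphi_1,\varphi_2:\R^d\to\R$, we study the equation
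\begin{equation}\label{eq:mkv}
X_t=\xi+\int_0^t b\big(s,X_s,\la\varphi_1,[X_s]\ra\big)\dd s+\int_0^t\sigma\big(s,X_s,\la\varphi_2,[X_s]\ra\big)\dd B_s,\qquad 0\le t\le T.
\end{equation}
Any other initial time reduces to $0$ by translation.

Such an equation describes a typical particle in a large system with mean field interaction. For Lipschitz coefficients its well-posedness is classical \cite{Sz}. Chaudru de Raynal \cite{CdR} showed that, when the noise is non-degenerate, one may take $b$ merely bounded in space and $\varphi_1$ merely H\"older continuous. His proof applies Zvonkin's transformation \cite{Zv} by means of a PDE on the Wasserstein space, which he estimates by differentiating a parametrix series with respect to the measure.

Later proofs freeze the law and look for a fixed point. Chaudru de Raynal and Frikha \cite{CF} and Zhao \cite{Zhao} compare the resulting transition densities by the parametrix method. Huang and Wang \cite{HW} and Huang, Ren and Wang \cite{HRW} combine heat kernel bounds with parabolic Sobolev estimates and Krylov's inequality. The shortest argument we know is that of Pascucci and Rondelli \cite{PR}. It requires a drift that is H\"older continuous in space, and it takes as given the fundamental solution of the frozen equation, the bounds on its second derivatives and the strong well-posedness of that equation.

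We also freeze the law, but we never estimate the transition density of the frozen equation. We only apply It\^o's formula to integrals of a Gaussian kernel. This gives, in a few lines, a total variation bound that leads to a contraction. The same formula gives pathwise uniqueness for bounded measurable drifts. The whole theorem is thus derived from textbook stochastic calculus.

\subsection*{Organization of this paper}
The theorem is stated below. Section \ref{sec:strategy} presents the two propositions on which it rests and relates them to earlier work. Section \ref{sec:main} deduces the theorem from them. They are proved in Sections \ref{sec:tv} and \ref{sec:path} from a single lemma on Gaussian kernels, which is proved in Section \ref{sec:gauss}. A reader who accepts Veretennikov's theorem may skip Section \ref{sec:path}.

\subsection*{Notations, assumptions and main result}
\mbox{}\smallskip

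\noindent\textbf{Notations.} Vectors, matrices and tensors carry the Euclidean norm $|\cdot|$, and $\|\cdot\|_\infty$ is the supremum norm. The transpose of $A$ is $A^*$, and $A:A'=\mathrm{Tr}(A^*A')$. The operator $\nabla$ acts on the space variable, and gives the Jacobian matrix of a vector field. We write $\p_3$ for the derivative of a coefficient in its third variable, and $a=\sigma\sigma^*$. For probability measures we set $\|\nu-\nu'\|_\TV=\sup_{\|f\|_\infty\le1}\la f,\nu-\nu'\ra$. The supremum is the same over Borel and over Lipschitz functions $f$.

The letter $C$ denotes constants that depend only on $d$ and on the constants in \textbf{(HE)} below. ``For small $T$'' means for $T\le T_0$, where $T_0\in(0,1]$ depends only on the same data. In particular, $C$ and $T_0$ do not depend on $\xi$.

\medskip
\noindent\textbf{Assumptions (HE).} These are the assumptions of \cite[Theorem 1.1]{CdR}. All bounds are uniform in the variables not mentioned.
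\begin{description}
\item[(HE1)] $b$ is bounded, $\p_3b$ exists and is bounded, and $|\varphi_1(x)-\varphi_1(y)|\le C|x-y|^\alpha$ for some $\alpha\in(0,1]$.
\item[(HE2)] $\sigma$ is Lipschitz in its second and third variables, $\p_3\sigma$ exists, is bounded and is $\gamma$-H\"older in space for some $\gamma\in(0,1]$, and $\varphi_2$ is Lipschitz.
\item[(HE3)] $\Lambda^{-1}I\le a\le\Lambda I$ for some $\Lambda>1$.
\end{description}
No continuity is required of $b$ in time or space, nor of $\sigma$ in time. The functions $\varphi_i$ may be unbounded.

\medskip
\noindent\textbf{Main result.}
\begin{theorem}[Chaudru de Raynal]\label{thm:main}
Under \textbf{(HE)}, equation \eqref{eq:mkv} has a strong solution, that is, a solution adapted to the augmented filtration of $(\xi,B)$. Any two continuous $(\mathcal F_t)$-adapted solutions are indistinguishable.
\end{theorem}

\begin{remark}\label{rem:uc}
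The proof only needs $\varphi_1$ and $\varphi_2$ to be uniformly continuous; see the end of Section \ref{sec:main}.
\end{remark}

\section{Mathematical background and strategy of proof}\label{sec:strategy}

\subsection{Freezing the law}
The law enters \eqref{eq:mkv} through two real functions of time. For $w=(w^1,w^2)$ in the Banach space $\W=C([0,T];\R^2)$, put
\[
b^w(t,x)=b(t,x,w^1_t),\qquad \sigma^w(t,x)=\sigma(t,x,w^2_t),\qquad a^w=\sigma^w(\sigma^w)^*,
\]
and consider the ordinary SDE
\begin{equation}\label{eq:lin}
X_t=\xi+\int_0^tb^w(s,X_s)\dd s+\int_0^t\sigma^w(s,X_s)\dd B_s ,
\end{equation}
with generator $L^w_s=\frac12a^w(s,\cdot):\nabla^2+b^w(s,\cdot)\cdot\nabla$. We need two facts about it.

\subsection{Stability in total variation}
\begin{proposition}\label{prop:tv}
For small $T$ and all $w,v\in\W$, any solutions $X^w$ and $X^v$ of the corresponding equations \eqref{eq:lin} satisfy
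\[
\sup_{t\le T}\big\|[X^w_t]-[X^v_t]\big\|_\TV\le C\|w-v\|_\infty .
\]
\end{proposition}

Estimates of this kind are known: Konakov, Kozhina and Menozzi \cite{KKM} obtain pointwise ones by comparing two parametrix series. We follow instead the method that Bass and Perkins \cite{BP} introduced for weak uniqueness. One uses a Gaussian kernel frozen at its terminal point, as in \cite{MS}, and absorbs the error into the left-hand side rather than iterating it. For McKean-Vlasov equations, this first step of the parametrix method is also the starting point of \cite{CF}.

The constant in Proposition \ref{prop:tv} need not be small with $T$. Smallness will come from splitting $\varphi_i$ into a smooth part and a uniformly small part, a device also used in \cite[Lemma 2.1]{HRW}.

\subsection{A variant of the Zvonkin transformation}
\begin{proposition}\label{prop:lin}
For small $T$ and all $w\in\W$, pathwise uniqueness holds for \eqref{eq:lin} and there is a strong solution $X^w$.
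\end{proposition}

This is Veretennikov's theorem \cite{Ve}; see \cite{Zhang} for a general version. Zvonkin's method \cite{Zv} compares two solutions $X,Y$ through $|\Psi(t,X_t)-\Psi(t,Y_t)|^2$, where $\Psi$ removes the drift. For a bounded drift, Gaussian bounds only give $\nabla\Psi$ the modulus of continuity $r\log(1/r)$. The It\^o correction is then of order $r^2\log^2(1/r)$, which is too large for Osgood's uniqueness argument. The usual proofs, including the simplified ones in \cite{FF,vdL}, therefore rely on $L^p$ bounds for $\nabla^2\Psi$.

We use instead the pairing
\[
(X_t-Y_t)\cdot\big(\Psi(t,X_t)-\Psi(t,Y_t)\big).
\]
It is linear in $\Psi$, so the logarithm appears only once. Our $\Psi$ does not remove the drift. It is chosen so that the drift terms of the pairing combine into Taylor remainders of $\Psi$. We do not know of an earlier use of this argument.

\section{Proof of the main result}\label{sec:main}
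Let $T$ be small. By Proposition \ref{prop:lin} we may define
\[
\Phi(w)_t=\big(\E\varphi_1(X^w_t),\,\E\varphi_2(X^w_t)\big),\qquad w\in\W .
\]
Since $b$ and $\sigma$ are bounded, any solution $X$ of \eqref{eq:mkv} or \eqref{eq:lin} satisfies $\E\sup_t|X_t|^2<\infty$. The $\varphi_i$ are continuous and grow at most linearly, so $t\mapsto\E\varphi_i(X_t)$ is continuous. Hence $\Phi$ maps $\W$ into itself, and the solutions of \eqref{eq:mkv} are exactly the processes $X^w$ with $\Phi(w)=w$. We show that $\Phi$ is a contraction.

Let $\varphi$ be $\varphi_1$ or $\varphi_2$. Let $\psi$ be its convolution with a standard mollifier supported in the ball of radius $\varepsilon\in(0,1]$. As $|\varphi(x)-\varphi(y)|\le C\varepsilon^\alpha$ for $|x-y|\le\varepsilon$, we have
\[
\|\varphi-\psi\|_\infty\le C\varepsilon^\alpha,\qquad \|\nabla\psi\|_\infty+\|\nabla^2\psi\|_\infty\le C\varepsilon^{\alpha-2}.
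\]
Take $w,v\in\W$ and put $\nu_t=[X^w_t]-[X^v_t]$. It\^o's formula for $\psi$ gives
\[
\la\varphi,\nu_t\ra=\la\varphi-\psi,\nu_t\ra+\int_0^t\la L^w_s\psi,\nu_s\ra\dd s+\int_0^t\E\big[(L^w_s-L^v_s)\psi(X^v_s)\big]\dd s .
\]
We bound the first two terms by Proposition \ref{prop:tv}, and the third by
\begin{equation}\label{eq:coef}
\|b^w-b^v\|_\infty+\|a^w-a^v\|_\infty\le C\|w-v\|_\infty ,
\end{equation}
which follows from \textbf{(HE)}. With $\varepsilon=\sqrt T$ we obtain
\begin{equation}\label{eq:contr}
\|\Phi(w)-\Phi(v)\|_\infty\le C\big(\varepsilon^\alpha+T\varepsilon^{\alpha-2}\big)\|w-v\|_\infty= 2CT^{\alpha/2}\|w-v\|_\infty .
\end{equation}
So $\Phi$ has a unique fixed point for small $T$, which proves the theorem in that case.

For arbitrary $T$, cut $[0,T]$ into finitely many small intervals and apply this result on each in turn, starting from the value reached on the previous one. This is possible because that value is square integrable and the admissible length does not depend on it. \qed

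\medskip
If the $\varphi_i$ are only uniformly continuous, they still grow at most linearly, and the first bound in \eqref{eq:contr} holds with the factor $C\omega(\varepsilon)(1+T\varepsilon^{-2})$, where $\omega$ is a common modulus of continuity. The choice $\varepsilon=\sqrt T$ then proves Remark \ref{rem:uc}.

\section{Estimation of the marginal laws: proof of Proposition \ref{prop:tv}}\label{sec:tv}
Let $g_A$ be the centred Gaussian density on $\R^d$ with covariance $A$. For $0\le s<t\le T$, set
\[
A^w_{s,t}(y)=\int_s^ta^w(r,y)\dd r,\qquad p^w_{s,t}(x,y)=g_{A^w_{s,t}(y)}(x-y).
\]
The covariance does not depend on $x$, so $p^w_{s,t}$ is smooth in $x$. For a bounded Borel function $f$ on $\R^d$, put $K^w_{t,t}f=f$ and, for $s<t$,
\begin{align*}
K^w_{s,t}f(x)&=\int p^w_{s,t}(x,y)f(y)\dd y,\\
R^w_{s,t}f(x)&=\int\Big[\tfrac12\big(a^w(s,x)-a^w(s,y)\big):\nabla_x^2p^w_{s,t}(x,y)+b^w(s,x)\cdot\nabla_xp^w_{s,t}(x,y)\Big]f(y)\dd y .
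\end{align*}
The second function is $(\p_s+L^w_s)K^w_{s,t}f$. The following lemma is proved by direct computation in Section \ref{sec:gauss}.

\begin{lemma}\label{lem:gauss}
Let $T\le1$ and $w,v\in\W$, and let $f$ be Borel with $\|f\|_\infty\le1$. Write $\tau=t-s$.
\begin{enumerate}[\upshape(i)]
\item For $s<t$ and $k=0,1,2$,
\[
\|\nabla^kK^w_{s,t}f\|_\infty\le C\tau^{-k/2},\qquad \|R^w_{s,t}f\|_\infty\le C\tau^{-1/2}.
\]
\item For $s<t$,
\[
\|K^w_{s,t}f-K^v_{s,t}f\|_\infty\le C\|w-v\|_\infty,\qquad \|R^w_{s,t}f-R^v_{s,t}f\|_\infty\le C\tau^{\gamma/2-1}\|w-v\|_\infty .
\]
\item If $f$ is Lipschitz and $X$ is any solution of \eqref{eq:lin}, then for $s\le t$
\begin{equation}\label{eq:ito}
K^w_{s,t}f(X_s)=K^w_{0,t}f(\xi)+\int_0^sR^w_{r,t}f(X_r)\dd r+\int_0^s\nabla K^w_{r,t}f(X_r)\cdot\sigma^w(r,X_r)\dd B_r,
\end{equation}
and the stochastic integral is a martingale on $[0,t]$, bounded by $C$.
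\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tv}]
Put $\nu_t=[X^w_t]-[X^v_t]$ and $D=\sup_{t\le T}\|\nu_t\|_\TV\le2$. Let $f$ be Lipschitz with $\|f\|_\infty\le1$. Take expectations in \eqref{eq:ito} at $s=t$, for $w$ and for $v$, and subtract:
\[
\la f,\nu_t\ra=\E\big[(K^w_{0,t}-K^v_{0,t})f(\xi)\big]+\int_0^t\E\big[(R^w_{r,t}-R^v_{r,t})f(X^v_r)\big]\dd r+\int_0^t\la R^w_{r,t}f,\nu_r\ra\dd r .
\]
By (ii), the first two terms are at most $C\|w-v\|_\infty$. By (i), the third is at most $C\sqrt T\,D$. Hence $D\le C\|w-v\|_\infty+C\sqrt T\,D$, and the claim follows once $C\sqrt T\le\frac12$.
\end{proof}

\section{Pathwise uniqueness: proof of Proposition \ref{prop:lin}}\label{sec:path}
We fix $w$ and drop it from the notation. The equation without drift has Lipschitz coefficients, and $\sigma^{-1}b$ is bounded, so Girsanov's theorem gives a weak solution of \eqref{eq:lin} with initial law $[\xi]$. By the Yamada-Watanabe theorem \cite[Chapter 5, Corollary 3.23]{KS}, weak existence and pathwise uniqueness imply strong existence. It remains to show that two solutions $X,Y$, on any filtered space and with the same initial value and Brownian motion, coincide.

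\subsection{It\^o's formula for Gaussian potentials}
For a bounded Borel function $f:[0,T]\times\R^d\to\R^d$, write $f_t=f(t,\cdot)$ and define, componentwise,
\[
Uf(s,x)=\int_s^TK_{s,t}f_t(x)\dd t,\qquad Vf(s,x)=\int_s^TR_{s,t}f_t(x)\dd t .
\]
By Lemma \ref{lem:gauss}(i) and dominated convergence, $Uf$ is bounded, continuous and $C^1$ in $x$. Moreover, for every $N\ge1$,
\begin{gather}
\|\nabla Uf\|_\infty+\|Vf\|_\infty\le C\sqrt T\,\|f\|_\infty,\label{eq:small}\\
|\nabla Uf(s,x)-\nabla Uf(s,y)|\le C\big(e^{-N/2}+N|x-y|\big)\|f\|_\infty .\label{eq:loglip}
\end{gather}
For \eqref{eq:loglip}, use the bound on $\nabla K_{s,t}$ when $t-s\le e^{-N}$ and the bound on $\nabla^2K_{s,t}$ when $e^{-N}<t-s\le1$.

We claim that, for every solution $X$,
\begin{equation}\label{eq:itoU}
Uf(s,X_s)=Uf(0,\xi)+\int_0^s(Vf-f)(r,X_r)\dd r+\int_0^s(\nabla Uf\,\sigma)(r,X_r)\dd B_r .
\end{equation}
Suppose first that $f$ is Lipschitz. Write \eqref{eq:ito} for $f_t$ at time $s\wedge t$, and integrate over $t\in[0,T]$. The left-hand side becomes $\int_0^sf(t,X_t)\dd t+Uf(s,X_s)$. Exchanging the integrals on the right gives \eqref{eq:itoU}. The stochastic Fubini theorem applies because the martingales in \eqref{eq:ito} are bounded uniformly in $t$, so that their integrands are square integrable in $(t,r,\omega)$.

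Next, if $f_n\to f$ boundedly and pointwise, then $Uf_n$, $\nabla Uf_n$ and $Vf_n$ converge in the same sense to $Uf$, $\nabla Uf$ and $Vf$. So every term of \eqref{eq:itoU} converges in $L^2(\mathbb P)$. By the monotone class theorem, applied to each component, \eqref{eq:itoU} holds for all bounded Borel $f$.

\subsection{Choice of the transformation}
By \eqref{eq:small}, for small $T$ the map $f\mapsto 2b+Vf+(\nabla Uf)^*b$ is a $\frac12$-contraction of the space of bounded Borel functions. Let $f$ be its fixed point, so that $\|f\|_\infty\le4\|b\|_\infty$, and set
\[
\Psi(s,x)=x+Uf(s,x),\qquad J=\nabla\Psi=I+\nabla Uf .
\]
For small $T$ we have $\|J-I\|_\infty\le\frac12$. The equation for $f$ reads $b+Vf-f=-J^*b$. Adding \eqref{eq:lin} and \eqref{eq:itoU}, we therefore get
\begin{equation}\label{eq:psi}
\mathrm d\Psi(s,X_s)=-(J^*b)(s,X_s)\dd s+(J\sigma)(s,X_s)\dd B_s ,
\end{equation}
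and the same identity for $Y$.

\subsection{Comparison of two solutions}
Let $Z_s=X_s-Y_s$ and $\Theta_s=\Psi(s,X_s)-\Psi(s,Y_s)$. From now on we omit the time argument of $b$, $\sigma$ and $J$. We have
\begin{equation}\label{eq:taylor}
\Theta=\int_0^1J(Y+\lambda Z)Z\dd\lambda,\qquad\text{so that}\qquad Z\cdot\Theta\ge\tfrac12|Z|^2,\quad|\Theta|\le\tfrac32|Z| .
\end{equation}
By \eqref{eq:psi}, the product rule and the identity $Z\cdot J^*b=JZ\cdot b$, the drift of $Z\cdot\Theta$ is
\begin{align*}
\Gamma={}&\big(\Theta-J(X)Z\big)\cdot b(X)-\big(\Theta-J(Y)Z\big)\cdot b(Y)\\
&+\big(\sigma(X)-\sigma(Y)\big):\big((J\sigma)(X)-(J\sigma)(Y)\big).
\end{align*}
Each of the three terms is bounded by $C|Z|(e^{-N/2}+N|Z|)$. For the first two, this follows from \eqref{eq:taylor} and \eqref{eq:loglip}. For the third, it follows from \eqref{eq:loglip}, since $J$ is bounded and $\sigma$ is bounded and Lipschitz. Thus
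\[
|\Gamma|\le C\big(e^{-N}+N|Z|^2\big)\qquad\text{for every }N\ge1 .
\]
Since $Z_0=0$ and the coefficients are bounded, $\E\sup_s|Z_s|^2<\infty$. The stochastic integrand of $Z\cdot\Theta$ is bounded by $C|Z|$, so its integral has mean zero. Therefore
\[
\E|Z_t|^2\le2\,\E[Z_t\cdot\Theta_t]=2\int_0^t\E\Gamma_s\dd s\le Ce^{-N}+CN\int_0^t\E|Z_s|^2\dd s .
\]
Gronwall's lemma gives $\E|Z_t|^2\le Ce^{-N(1-CT)}$, where $C$ depends neither on $N$ nor on $T$. If $CT<1$, letting $N\to\infty$ shows that $Z_t=0$ almost surely for each $t$. By continuity, $X$ and $Y$ are indistinguishable. \qed

\section{Estimation of the Gaussian kernel: proof of Lemma \ref{lem:gauss}}\label{sec:gauss}

\subsection{Gaussian bounds}
Along any absolutely continuous curve $A(\lambda)$ of positive definite matrices,
\begin{equation}\label{eq:heat}
\p_\lambda g_{A(\lambda)}=\tfrac12\,\p_\lambda A(\lambda):\nabla^2g_{A(\lambda)}\qquad\text{for a.e.\ }\lambda,
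\end{equation}
as one sees on the Fourier transform. Let $\hat g_\tau=g_{2\Lambda\tau I}$. If $A$ and $A'$ lie between $\Lambda^{-1}\tau I$ and $\Lambda\tau I$, and $\theta\in[0,1]$, then
\begin{align}
|z|^\theta|\nabla^kg_A(z)|&\le C\tau^{(\theta-k)/2}\,\hat g_\tau(z),&&0\le k\le4,\label{eq:g1}\\
|z|^\theta|\nabla^k(g_A-g_{A'})(z)|&\le C\,\frac{|A-A'|}{\tau}\,\tau^{(\theta-k)/2}\,\hat g_\tau(z),&&0\le k\le2.\label{eq:g2}
\end{align}
Indeed, scaling reduces \eqref{eq:g1} to $\tau=1$, where $|\nabla^kg_A(z)|\le C(1+|z|)^ke^{-|z|^2/(2\Lambda)}$. For \eqref{eq:g2}, integrate \eqref{eq:heat} along the segment from $A'$ to $A$ and use \eqref{eq:g1} with $k+2$ derivatives.

\subsection{Proof of (i) and (ii)}
By \textbf{(HE3)}, these bounds apply to the matrices $A^w_{s,t}(y)$ with $\tau=t-s$. Put $\delta=\|w-v\|_\infty$ and $h^w=a^w(s,x)-a^w(s,y)$. Then
\begin{equation}\label{eq:h}
|h^w|\le C|x-y|,\qquad|h^w-h^v|\le C\delta|x-y|^\gamma,\qquad|A^w_{s,t}(y)-A^v_{s,t}(y)|\le C\delta\tau .
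\end{equation}
The first bound holds because $\sigma$ is bounded and Lipschitz. In particular $\sigma$ is $\gamma$-H\"older in space, and hence so is $\p_3a=(\p_3\sigma)\sigma^*+\sigma(\p_3\sigma)^*$. The mean value inequality in the third variable then gives the second bound. The third follows from \eqref{eq:coef}.

Since $\hat g_\tau$ has integral one, (i) follows from \eqref{eq:g1} and the bound on $h^w$. The first half of (ii) follows from \eqref{eq:g2} with $k=\theta=0$. Finally, the kernel of $R^w_{s,t}-R^v_{s,t}$ is
\[
\tfrac12(h^w-h^v):\nabla_x^2p^w+\tfrac12h^v:\nabla_x^2(p^w-p^v)+(b^w-b^v)\cdot\nabla_xp^w+b^v\cdot\nabla_x(p^w-p^v).
\]
By \eqref{eq:coef} and \eqref{eq:g1}--\eqref{eq:h}, the first term is bounded by $C\delta\tau^{\gamma/2-1}\hat g_\tau(x-y)$ and the other three by $C\delta\tau^{-1/2}\hat g_\tau(x-y)$. As $\tau^{-1/2}\le\tau^{\gamma/2-1}$, this proves (ii).

\subsection{Proof of (iii)}
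We drop the index $w$ and put $u(s,x)=K_{s,t}f(x)$. On $[0,t']\times\R^d$ with $t'<t$, the functions $u$, $\nabla u$ and $\nabla^2u$ are bounded and continuous. By \eqref{eq:heat}, $u$ is absolutely continuous in $s$, with derivative
\[
\p_su(s,x)=-\tfrac12\int a(s,y):\nabla_x^2p_{s,t}(x,y)f(y)\dd y .
\]
By \eqref{eq:g1}, this derivative is bounded and Lipschitz in $x$, uniformly in $s\le t'$. So It\^o's formula applies to $u$, as one sees by mollifying in time. Since $(\p_s+L_s)u=R_{s,t}f$, we obtain \eqref{eq:ito} for $s<t$. By (i), the other terms of \eqref{eq:ito} are bounded by $C$, and hence so is the stochastic integral. It therefore extends to a bounded martingale on $[0,t]$.

To let $s\uparrow t$, it only remains to check that $K_{s,t}f\to f$ uniformly. We have $|A_{s,t}(y)-A_{s,t}(x)|\le C\tau|x-y|$, so \eqref{eq:g2} gives
\[
|p_{s,t}(x,y)-g_{A_{s,t}(x)}(x-y)|\le C|x-y|\,\hat g_\tau(x-y).
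\]
As $g_{A_{s,t}(x)}(x-\cdot)$ is a probability density bounded by $C\hat g_\tau(x-\cdot)$, it follows that
\[
|K_{s,t}f(x)-f(x)|\le C\big(1+\mathrm{Lip}(f)\big)\int|z|\,\hat g_\tau(z)\dd z\le C\big(1+\mathrm{Lip}(f)\big)\sqrt\tau .
\]
This proves (iii), and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
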